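\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defin}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study Gabor expansions whose coefficients are restricted to a finite alphabet. For every window in the Feichtinger algebra and every lattice $\Lambda\subset\R^{2d}$ of large density $D$ we show that the coefficients $\pm1\pm i$ suffice to approximate Gabor series with an error that is exponentially small in $D$. This order is optimal; the earlier bounds were polynomial in $D$. With $m$ levels for the real and the imaginary part, the optimal error of a fixed Gabor frame is comparable to $m^{-D}$. For Hermite windows the exponential rate is attained by a $\Sigma\Delta$ recursion with a finite filter. The proofs rest on a Szeg\H{o}-type inequality for time-frequency shifts, a vector balancing theorem for vectors that are predictable from their successors, and a sampling inequality for polyanalytic functions on a half-space.
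\end{abstract}

\title{Coarse Quantization of Gabor Frames}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

For $z=(z_1,z_2)\in\R^{2d}$ let $\pi(z)g(t)=e^{2\pi i z_2\cdot t}g(t-z_1)$. A window $g$ and a lattice $\Lambda\subset\R^{2d}$ determine the Gabor system $\cG(g,\Lambda)=\{\pi(\lambda)g:\lambda\in\Lambda\}$ and the Gabor series
\[
T_gy=\sum_{\lambda\in\Lambda}y_\lambda\,\pi(\lambda)g .
\]
If $\cG(g,\Lambda)$ is a frame with dual window $\gamma$, then every $f\in L^2(\R^d)$ equals $T_gy$ with $y_\lambda=\lng f,\pi(\lambda)\gamma\rng$. The redundancy of this expansion is the density $D$ of $\Lambda$, that is, the reciprocal of its covolume. In a digital system the $y_\lambda$ have to be replaced by letters $q_\lambda$ from a finite alphabet. We ask how much accuracy can be gained from the redundancy when this is done.

To make the question precise, let $\varphi(t)=2^{d/4}e^{-\pi|t|^2}$ and recall the modulation space norms
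\[
\|g\|_{M^1}=\int_{\R^{2d}}|\lng g,\pi(z)\varphi\rng|\,dz,\qquad
\|f\|_{M^\infty}=\sup_{z\in\R^{2d}}|\lng f,\pi(z)\varphi\rng| .
\]
If $g$ belongs to the Feichtinger algebra $M^1$, then $T_g$ maps $\ell^\infty(\Lambda)$ into $M^\infty$. For $m\ge2$ let $A_m$ consist of $m$ equally spaced points of $[-1,1]$, including both endpoints, and let $Q_m=A_m+iA_m$. The \emph{one-bit alphabet} is $Q_2=\{\pm1\pm i\}$. For $0<\tau<1$ let $Y_\tau$ be the set of all $y\in\C^\Lambda$ with $|\re y_\lambda|\le\tau$ and $|\im y_\lambda|\le\tau$ for all $\lambda$. The \emph{optimal quantization error} is
\begin{equation}\label{defE}
E(g,\Lambda,m,\tau)=\sup_{y\in Y_\tau}\ \inf_{q\in Q_m^\Lambda}\|T_gy-T_gq\|_{M^\infty}.
\end{equation}
Thus the signal is recovered from $q$ by the ordinary Gabor series with the given window, and the error is measured uniformly over the time-frequency plane.

The model for this problem is the quantization of oversampled bandlimited functions on the line. Daubechies and DeVore \cite{DD} constructed stable one-bit $\Sigma\Delta$ schemes of all orders. G\"unt\"urk \cite{Gu} then obtained an error that decays exponentially in the oversampling rate, which is the optimal order; see \cite{DGK} for a better exponent. For finite frames there are root-exponential bounds \cite{KSW} and exponential bounds \cite{CG}, which rely on special frames or on specially designed duals. We refer to \cite{survey} for a survey.

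The case of Gabor frames was taken up by Y{\i}lmaz, who introduced time-frequency $\Sigma\Delta$ schemes \cite{Y1,Y2}. His result can be summarized as follows.

\smallskip
\noindent{\bf Theorem} \cite{Y1}. {\em Let $d=1$ and $k\ge1$. For tight Gabor frames over $a\Z\times b\Z$ with sufficiently regular windows, sufficiently small coefficients can be replaced by $\pm1\pm i$ so that the error of the normalized expansion, tested against a sufficiently regular function, is $O((a+b)^k)$.}
\smallskip

For $a=b$ this is a bound of order $D^{-k/2}$. To our knowledge it has remained open whether exponential accuracy is possible for Gabor frames, even with the Gaussian window. One cannot simply apply the bandlimited theory to each row of $\Lambda$. The short-time Fourier transform is in general not bandlimited, and a row of a square lattice is oversampled only by a factor of order $\sqrt D$.

In this paper we settle the question for all windows in $M^1$, all lattices, and all dimensions. Call a total order on $\Lambda$ \emph{invariant} if it is preserved by translations, as is the lexicographic order with respect to a basis. Constants that depend only on $d$ are denoted by $C_d$ and $c_d$. Our main result is the following.

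\begin{thm}\label{main}
Let $g\in M^1(\R^d)$, let $\Lambda$ be a lattice of density $D\ge1$, let $m\ge2$ and $0<\tau<1$, and set $c_\tau=(1-\tau)^4/144^2$. Then for every $y\in Y_\tau$ there exists $q\in Q_m^\Lambda$ with
\begin{equation}\label{upper}
\|T_gy-T_gq\|_{M^\infty}\le \frac{C_d\,\|g\|_2\sqrt D}{(1-\tau)\,m}\,\big(1+c_\tau m^2\big)^{-(D-1)/2}.
\end{equation}
For any given invariant order the quantizer $y\mapsto q$ can be chosen to be causal, which means that $q_\lambda$ depends only on the $y_\mu$ with $\mu\preceq\lambda$.
\end{thm}

Note that the exponential rate depends neither on the window, nor on the dimension, nor on the shape of the lattice. A counting argument gives a bound in the opposite direction.

\begin{prop}\label{lower}
If $g\in M^1$ and $\cG(g,\Lambda)$ is a frame with a dual window $\gamma\in M^1$, then
$E(g,\Lambda,m,\tau)\ge c_d\,\tau\,\|\gamma\|_{M^1}^{-1}\,m^{-D}$.
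\end{prop}

Together these bounds determine the order of the error both for fine alphabets and for high redundancy.

\begin{cor}\label{sharp}
Let $0\ne g\in M^1$ and $0<\tau<1$.

{\rm (a)} If $\cG(g,\Lambda)$ is a frame, then $E(g,\Lambda,m,\tau)\,m^{D}$ lies between two positive constants that are independent of $m$.

{\rm (b)} There is $c=c(\tau)>0$ with the following property. If $\Lambda_0$ is a lattice and $\Lambda=\varepsilon\Lambda_0$ with $\varepsilon$ sufficiently small, then
\[
m^{-D}\le E(g,\Lambda,m,\tau)\le m^{-cD}\qquad\text{for all } m\ge2 .
\]
\end{cor}

The quantizer of Theorem~\ref{main} comes from a compactness argument. For Hermite windows the exponential rate is also attained by a scheme of the kind used in practice. Given a finitely supported filter $h$ on $\Lambda$, consider the recursion
\begin{equation}\label{sd}
\begin{aligned}
w_\lambda&=y_\lambda+\sum_{\mu\in\Lambda}h_\mu\,e^{-2\pi i(\lambda_1-\mu_1)\cdot\mu_2}\,u_{\lambda-\mu},\\
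q_\lambda&=\sgn\re w_\lambda+i\sgn\im w_\lambda,\qquad u_\lambda=w_\lambda-q_\lambda ,
\end{aligned}
\end{equation}
where $\sgn0$ may be either $1$ or $-1$. Let $\delta(\Lambda)=\max_z\operatorname{dist}(z,\Lambda)$ be the covering radius.

\begin{thm}\label{hermite}
Let $g\neq0$ be a finite linear combination of Hermite functions on $\R^d$ and let $0<\tau<1$. There are $c,C,\delta_0>0$ such that every lattice with $\delta(\Lambda)\le\delta_0$ carries a finitely supported filter $h$ with the following properties. The support of $h$ lies in an open half-space whose boundary contains $0$. For every $y\in Y_\tau$ the recursion \eqref{sd} has a solution with $\|u\|_\infty\le5/(1-\tau)$, and every such solution satisfies
\[
\|T_gy-T_gq\|_{M^\infty}\le C\,D\exp\big(-c\,\delta(\Lambda)^{-2d}\big).
\]
\end{thm}

For $\Lambda=\varepsilon\Lambda_0$ the number $\delta(\Lambda)^{-2d}$ is a constant multiple of $D$, so this rate is again of optimal order.

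The proof of Theorem~\ref{main} combines Gabor analysis with discrepancy theory. The density of $\Lambda$ enters through a prediction inequality: each atom $\pi(\lambda)g$ is approximated, with an error exponentially small in $D$, by a combination of later atoms whose coefficients have small $\ell^2$-norm. The usual stability criterion for $\Sigma\Delta$ schemes requires control of the $\ell^1$-norm, and so it does not apply. We use instead the method by which Guo, Fang and Lu \cite{GFL} proved the Koml\'os conjecture. They run Banaszczyk's induction over convex bodies \cite{Ba98} and show by Steiner symmetrization that a measure of the size of the body is preserved in each step. We need more, namely that the body \emph{grows} in the direction of each new vector. This is obtained by a shear of the lifted body. For Theorem~\ref{hermite} we produce a filter of small $\ell^1$-norm by duality from a sampling inequality for polyanalytic functions of Fock type.

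The paper proceeds as follows. Section~2 contains the facts about general Gabor systems, including the proof of Proposition~\ref{lower} and the prediction inequality. The balancing theorem is proved in Section~3 and the sampling inequality in Section~4. In Section~5 we derive Theorems~\ref{main} and~\ref{hermite} and Corollary~\ref{sharp}. Two routine estimates are deferred to the Appendix.

\section{General Gabor Systems}

\subsection{Wilson coordinates}

We use the following standard facts, see \cite[Ch.~11 and 12]{Gbook}. Time-frequency shifts are isometries of $M^1$ and $M^\infty$. The dual of $M^1$ is $M^\infty$ with an equivalent norm, and $|\lng f,g\rng|\le\|f\|_{M^\infty}\|g\|_{M^1}$. For $g,\psi\in M^1$,
\begin{equation}\label{amalgam}
\sum_{k\in\Z^{2d}}\ \sup_{z\in k+[0,1]^{2d}}|\lng g,\pi(z)\psi\rng|\le C_d\|g\|_{M^1}\|\psi\|_{M^1}.
\end{equation}

We fix a tensor product Wilson basis $\{\psi_j\}_{j\in J}$ with a Schwartz generator $\psi$; see \cite{DJJ,FGW} and \cite[Sec.~8.5 and 12.3]{Gbook}. It is an orthonormal basis of $L^2(\R^d)$ with these properties.

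(a) Each $\psi_j$ is a linear combination of the functions $\pi(z)\psi$, $z\in\Gamma_j$, with coefficients of modulus at most $1$. The sets $\Gamma_j\subset\frac12\Z^d\times\Z^d$ are pairwise disjoint, have at most $2^d$ elements, and $|z|_\infty$ is constant on each of them.

(b) The set $J_R=\{j:\Gamma_j\subset[-R,R]^{2d}\}$ satisfies $|J_R|\sim(2R)^{2d}$ as $R\to\infty$.

(c) For $f\in M^\infty$ we have
\begin{equation}\label{wilson}
C_d^{-1}\|f\|_{M^\infty}\le\sup_{j}|\lng f,\psi_j\rng|\le C_d\|f\|_{M^\infty}.
\end{equation}

Put $\Lambda_R=\Lambda\cap[-R,R]^{2d}$. By (b), for every fixed $r$,
\begin{equation}\label{count}
\lim_{R\to\infty}\frac{|\Lambda_{R+r}|}{|J_R|}=\lim_{R\to\infty}\frac{|\Lambda_R|}{|J_{R+r}|}=D .
\end{equation}
The next lemma is a form of the homogeneous approximation property \cite{RS}. It is proved in the Appendix.

\begin{lemma}\label{local}
For $g\in M^1$ and a lattice $\Lambda$ there is a function $\epsilon(r)$, tending to $0$ as $r\to\infty$, such that for all $R,r>0$
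\[
\sup_{\lambda\in\Lambda_R}\sum_{j\notin J_{R+r}}|\lng\pi(\lambda)g,\psi_j\rng|\le\epsilon(r),\qquad
\sup_{j\in J_R}\sum_{\lambda\in\Lambda\setminus\Lambda_{R+r}}|\lng\pi(\lambda)g,\psi_j\rng|\le\epsilon(r).
\]
\end{lemma}

\subsection{The entropy bound}

The following argument is the analogue of the entropy bound for bandlimited functions \cite{Gu}.

\begin{proof}[Proof of Proposition~\ref{lower}]
Let $a=\tau/(C_d\|\gamma\|_{M^1})$ with $C_d$ from \eqref{wilson}, and let $f=\sum_{j\in J_R}a_j\psi_j$ with $|a_j|\le a$. Then $y_\lambda=\lng f,\pi(\lambda)\gamma\rng$ defines an element of $Y_\tau$, and $T_gy=f$. Hence for any $E'>E(g,\Lambda,m,\tau)$ there is $q\in Q_m^\Lambda$ with $|a_j-\lng T_gq,\psi_j\rng|\le C_dE'$ for all $j\in J_R$. Choose $r$ with $\sqrt2\,\epsilon(r)\le E'$. By Lemma~\ref{local},
\[
\Big|a_j-\sum_{\lambda\in\Lambda_{R+r}}q_\lambda\lng\pi(\lambda)g,\psi_j\rng\Big|\le(C_d+1)E',\qquad j\in J_R .
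\]
So the polydisc of radius $a$ in $\C^{J_R}$ is covered by $m^{2|\Lambda_{R+r}|}$ polydiscs of radius $(C_d+1)E'$. Comparing volumes and using \eqref{count}, we obtain $a\le(C_d+1)E'm^{D}$.
\end{proof}

\subsection{A prediction inequality}

Fix an invariant order on $\Lambda$. For $t>0$ define
\[
\sigma(t)=\inf\Big\{\frac1t\Big\|g-\sum_{\mu\succ0}c_\mu\pi(\mu)g\Big\|_2^2+\sum_{\mu\succ0}|c_\mu|^2\Big\},
\]
where the infimum is taken over finitely supported $c$. We estimate it by a determinant, as in the prediction theory of Szeg\H{o} and of Helson and Lowdenslager \cite{HL}.

\begin{prop}\label{szego}
If $g\in M^1$, then $1+\sigma(t)\le\big(1+D\|g\|_2^2/t\big)^{1/D}$.
\end{prop}

\begin{proof}
Let $G$ be the Gram matrix of $\{\pi(\lambda)g\}_{\lambda\in\Lambda_R}$. Then $I+G/t$ is the Gram matrix of the vectors $t^{-1/2}\pi(\lambda)g\oplus\delta_\lambda$ in $L^2(\R^d)\oplus\ell^2(\Lambda)$. Its determinant is the product of the squared distances of these vectors to the spans of their successors. The order is invariant, and $\pi(\lambda)\pi(\mu)$ is a unimodular multiple of $\pi(\lambda+\mu)$. Therefore each factor is at least $1+\sigma(t)$, and
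\[
|\Lambda_R|\log(1+\sigma(t))\le\log\det(I+G/t).
\]
The operator $Sf=\sum_{\lambda\in\Lambda_R}\lng f,\pi(\lambda)g\rng\pi(\lambda)g$ has the same non-zero eigenvalues as $G$. With $s_j=\lng S\psi_j,\psi_j\rng$, Jensen's inequality gives
\[
\log\det(I+G/t)=\sum_{j\in J}\lng\log(I+S/t)\psi_j,\psi_j\rng\le\sum_{j\in J}\log(1+s_j/t).
\]
We have $\sum_js_j=|\Lambda_R|\,\|g\|_2^2$, and Lemma~\ref{local} shows that $\sum_{j\notin J_{R+r}}s_j\le|\Lambda_R|\,\epsilon(r)^2$. Using concavity of the logarithm for the terms with $j\in J_{R+r}$, we find
\[
\log(1+\sigma(t))\le\frac{|J_{R+r}|}{|\Lambda_R|}\log\Big(1+\frac{|\Lambda_R|\,\|g\|_2^2}{|J_{R+r}|\,t}\Big)+\frac{\epsilon(r)^2}{t}.
\]
Now let first $R\to\infty$ and then $r\to\infty$.
\end{proof}

\section{Convex Methods: Dirichlet Eigenvalues and Vector Balancing}

The lifting, the symmetrization, and the use of eigenvalue convexity in this section are taken from \cite{GFL}, where they are applied to the total variation of a density. For simplified versions of that argument and for the role of quadratic energies (Fisher information) in discrepancy theory see \cite{AS,Ban,KL,SV}. What we add is the free parameter $b$ in Lemma~\ref{rearr}(ii), which leads to the term $\omega vv^T$ in Proposition~\ref{step}. We give all details.

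Throughout the section we fix $L>1$ and put
\begin{equation}\label{par}
\theta=\min(1,L-1),\qquad\omega=\frac{L^2-1}{4}.
\end{equation}

\subsection{Dirichlet eigenvalues}

A \emph{body} is a non-empty bounded open convex set $K\subset\R^N$ with $K=-K$. A \emph{test function} for $K$ is a Lipschitz function $u\ge0$ on $\R^N$ that vanishes outside $K$ and satisfies $\|u\|_2=1$. For a positive definite matrix $A$ let
\[
\cE_A(u)=\int\lng A\nabla u,\nabla u\rng\,dx,\qquad \nu_A(K)=\inf_u\cE_A(u),
\]
with the infimum over all test functions. This is the first Dirichlet eigenvalue of $A^{-1/2}K$. It decreases when $K$ grows, and by a theorem of Brascamp and Lieb \cite[Sec.~6]{BL},
\begin{equation}\label{BL}
\nu_A\big((1-t)K+tK'\big)\le(1-t)\nu_A(K)+t\,\nu_A(K'),\qquad0\le t\le1 .
\end{equation}

\begin{defin}
A body $K$ \emph{carries} the positive definite matrix $B$ if $\nu_A(K)\le\tr(AB^{-1})$ for all positive definite $A$.
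\end{defin}

For example, the cube $(-\pi\rho/2,\pi\rho/2)^N$ carries $\rho^2I$, as one sees from the function $\prod_k\cos(x_k/\rho)$.

\subsection{Lifting and symmetrization}

Let $K$ be a body and $v\in\R^N$. For $x\in\R^N$ let $\ell(x)$ be the length of the open interval $\{s\in(-L,L):x+sv\in K\}$, and put
\[
K(s)=\{x:\ell(x)>2s\},\qquad s\ge0 .
\]
The function $\ell$ is even, and it is concave on the open convex set $K(0)=K+(-L,L)v$. So there is $s_0>0$ such that $K(s)$ is a body for $s<s_0$ and is empty for $s\ge s_0$. Moreover, $(1-t)K(s)+tK(s')\subset K((1-t)s+ts')$. By \eqref{BL}, the function
\begin{equation}\label{convex}
s\mapsto\nu_A(K(s))\quad\text{is non-decreasing and convex on }[0,s_0).
\end{equation}

Let $\chi\ge0$ be the continuous function with $\|\chi\|_2=1$ that is constant for $|s|\le(L+1)/2$, zero for $|s|\ge L$, and affine on the two remaining intervals. Then $\chi(0)^2\le1/(L+1)$, and hence $\|\chi'\|_2^2=4\chi(0)^2/(L-1)\le1/\omega$. Given a test function $u$ for $K$, set $\Psi(x,s)=u(x+sv)\chi(s)$ and let
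\[
\Psi^*(x,s)=\int_0^\infty\mathbf 1\big\{\,|\{\Psi(x,\cdot)>t\}|>2|s|\,\big\}\,dt
\]
be its symmetric decreasing rearrangement in $s$. Then $p(s)=\int\Psi^*(x,s)^2dx$ is a probability density.

\begin{lemma}\label{rearr}
{\rm (i)} For each $s$, the function $\Psi^*(\cdot,s)$ is Lipschitz and vanishes outside $K(|s|)$.

{\rm (ii)} For all $w\in\R^N$ and $b\in\R$,
\[
\iint|\partial_w\Psi^*(x,s)|^2\,dx\,ds\le\|\partial_{w+bv}u\|_2^2+\frac{b^2}{\omega}.
\]

{\rm (iii)} With $b_0=81/(8\theta)$,
\[
\int|s|\,p(s)\,ds-\frac12\ge b_0\Big(\frac{\theta^2}{81}-\|\partial_vu\|_2^2\Big).
\]
\end{lemma}

\begin{proof}
(i) Rearrangement is a contraction in the uniform norm, and the set $\{\Psi(x,\cdot)>0\}$ has measure at most $\ell(x)$.

(ii) Rearrangement is a contraction in $L^2(\R)$ \cite[Sec.~3.4]{LL}, and a function and its translates have the same rearrangement. Thus
\[
\int|\Psi^*(x+hw,s)-\Psi^*(x,s)|^2ds\le\int|\Psi(x+hw,s+hb)-\Psi(x,s)|^2ds .
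\]
Integrate in $x$, divide by $h^2$, and let $h\to0$. By Fatou's lemma the left-hand side of (ii) is at most
\[
\iint\big|\partial_{w+bv}u(x+sv)\,\chi(s)+b\,u(x+sv)\,\chi'(s)\big|^2dx\,ds=\|\partial_{w+bv}u\|_2^2+b^2\|\chi'\|_2^2 .
\]
The mixed term vanishes because $\int\chi\chi'=0$.

(iii) For a function $f\ge0$ on $\R$ the layer cake formula gives
\[
4\int|s|f^*(s)\,ds=\int_0^\infty|\{f>t\}|^2dt=\iint\min(f(s),f(s'))\,ds\,ds' .
\]
Let $\alpha=\|\partial_vu\|_2$. Since $\|\partial_v(u^2)\|_1\le2\alpha$, we have
\[
\int\min\big(u(x+sv)^2,u(x+s'v)^2\big)dx=1-\tfrac12\|u(\cdot+sv)^2-u(\cdot+s'v)^2\|_1\ge1-\alpha|s-s'| .
\]
Applying the first formula to $f=\Psi(x,\cdot)^2$ and integrating in $x$, we obtain
\[
4\int|s|\,p(s)\,ds\ge(1-3\alpha)_+\iint_{|s-s'|\le3}\min\big(\chi(s)^2,\chi(s')^2\big)\,ds\,ds' .
\]
Every non-empty set $\{\chi^2>t\}$ is an interval of length at least $L+1$. For each $s$ in such an interval, the points of the interval within distance $3$ of $s$ have measure at least $\min(L+1,3)=2+\theta$. So the double integral is at least $(2+\theta)\|\chi\|_2^2=2+\theta$. Consequently
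\[
4\int|s|\,p(s)\,ds-2\ge\theta-9\alpha\ge\frac\theta2-\frac{81\alpha^2}{2\theta},
\]
which is (iii).
\end{proof}

\begin{prop}\label{step}
Assume that $K$ carries $B$, and let $B'=B+\omega vv^T$. Then $K(0)$ carries $B'$. If in addition $\lng B^{-1}v,v\rng<\theta^2/81$, then $K(1/2)$ is a body and carries $B'$.
\end{prop}

\begin{proof}
Let $A=\sum_{k=1}^Nw_kw_k^T$ be positive definite, and put $\xi=\lng B^{-1}v,v\rng$. Define
\[
b_k=-\frac{\omega\lng B^{-1}v,w_k\rng}{1+\omega\xi},\qquad\tilde w_k=w_k+b_kv,\qquad\tilde A=\sum_k\tilde w_k\tilde w_k^T,\qquad e=\frac1\omega\sum_kb_k^2 .
\]
The linear map $w_k\mapsto\tilde w_k$ has determinant $(1+\omega\xi)^{-1}$, so $\tilde A$ is positive definite. By the Sherman--Morrison formula,
\[
\lng B^{-1}\tilde w_k,\tilde w_k\rng+\frac{b_k^2}{\omega}=\lng B^{-1}w_k,w_k\rng-\frac{\omega\lng B^{-1}v,w_k\rng^2}{1+\omega\xi}=\lng B'^{-1}w_k,w_k\rng ,
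\]
and therefore
\begin{equation}\label{trace}
\tr(\tilde AB^{-1})+e=\tr(AB'^{-1}).
\end{equation}
Write $f(s)=\nu_A(K(s))$. For every test function $u$ for $K$, parts (i) and (ii) of Lemma~\ref{rearr} show that $p$ vanishes outside $(-s_0,s_0)$ and that
\begin{equation}\label{slices}
\int f(|s|)\,p(s)\,ds\le\int\cE_A(\Psi^*(\cdot,s))\,ds\le\cE_{\tilde A}(u)+e .
\end{equation}
The left-hand side is at least $f(0)$. Taking the infimum over $u$ and using \eqref{trace}, we see that $K(0)$ carries $B'$.

Now assume that $\xi<\theta^2/81$. Since $\nu_{vv^T+\varepsilon I}(K)\le\xi+\varepsilon\tr B^{-1}$ for all $\varepsilon>0$, some test function satisfies $\|\partial_vu\|_2^2<\theta^2/81$. For this function $\int|s|p(s)ds>1/2$ by Lemma~\ref{rearr}(iii). Hence $s_0>1/2$, and $K(1/2)$ is a body. By \eqref{convex} there is $\beta\ge0$ such that $f(s)\ge f(1/2)+\beta(s-1/2)$ on $[0,s_0)$. Inserting this into \eqref{slices} and using (iii) once more, we get for every test function
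\[
f(1/2)\le\cE_{\tilde A}(u)+e+\beta b_0\Big(\|\partial_vu\|_2^2-\frac{\theta^2}{81}\Big)
=\cE_{\tilde A+\beta b_0vv^T}(u)+e-\beta b_0\frac{\theta^2}{81}.
\]
The number $\beta$ does not depend on $u$. As $K$ carries $B$, the infimum over $u$ and \eqref{trace} yield
\[
f(1/2)\le\tr(AB'^{-1})+\beta b_0\Big(\xi-\frac{\theta^2}{81}\Big)\le\tr(AB'^{-1}).\qedhere
\]
\end{proof}

\subsection{Balancing predictable vectors}

A \emph{digit set} is a subset of $\R$ that meets every open subinterval of $(-L,L)$ of length greater than $1$.

\begin{thm}\label{balance}
Let $v_1,\dots,v_n\in\R^N$, $\rho>0$, and $\mathcal I\subset\{1,\dots,n\}$. Assume that
\begin{equation}\label{pred}
\min_{c_j\in\R}\Big\{\frac1{\rho^2}\Big|v_k-\sum_{j>k}c_jv_j\Big|^2+\frac1\omega\sum_{j>k}c_j^2\Big\}<\frac{\theta^2}{81}\qquad\text{for all }k\in\mathcal I .
\end{equation}
Then for any digit sets $Z_k$, $k\in\mathcal I$, there are $e_1,\dots,e_n\in(-L,L)$ such that $e_k\in Z_k$ for $k\in\mathcal I$ and
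\[
\Big|\sum_{k=1}^ne_kv_k\Big|_\infty<\frac{\pi\rho}2 .
\]
Each $e_k$ can be chosen as a function of the sets $Z_j$ with $j\le k$.
\end{thm}

\begin{proof}
Let $B_k=\rho^2I+\omega\sum_{j>k}v_jv_j^T$. The minimum in \eqref{pred} is the least squared norm of a solution $(x,c')$ of $\rho x+\sqrt\omega\sum_{j>k}c'_jv_j=v_k$, and so it equals $\lng B_k^{-1}v_k,v_k\rng$.

Let $K_n=(-\pi\rho/2,\pi\rho/2)^N$, which carries $B_n$. For $k=n,\dots,1$ apply the preceding construction to $K_k$ and $v_k$. Put $K_{k-1}=K_k(1/2)$ if $k\in\mathcal I$, and $K_{k-1}=K_k(0)$ otherwise. By Proposition~\ref{step} and induction, $K_k$ is a body that carries $B_k$. These bodies do not depend on the digit sets.

Since $K_0$ is a body, it contains $x_0=0$. If $x_{k-1}\in K_{k-1}$, then the open interval $\{s\in(-L,L):x_{k-1}+sv_k\in K_k\}$ is non-empty, and for $k\in\mathcal I$ its length exceeds $1$. Choose $e_k$ in this interval by a fixed rule, with $e_k\in Z_k$ if $k\in\mathcal I$, and set $x_k=x_{k-1}+e_kv_k$. Then $x_n=\sum_ke_kv_k$ belongs to $K_n$.
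\end{proof}

\section{Complex Methods: Polyanalytic Functions on a Half-Space}

In this section we write $z=(z_1,z')\in\C\times\C^{d-1}$, and $C$ denotes constants that depend only on $d$ and $n$. Let $\cP_n$ be the space of functions $F(z)=\sum_{|\alpha|\le n}\bar z^\alpha F_\alpha(z)$ with entire $F_\alpha$. It is invariant under translations, unitary changes of variables, and multiplication by entire functions. For $F\in\cP_n$ we put
\[
W(z)=|F(z)|\,e^{-\pi|z|^2/2}.
\]

\subsection{Estimates near the boundary}

We need the Cauchy estimates for polyanalytic functions. A proof is included in the Appendix.

\begin{lemma}\label{cauchy}
Let $G(\zeta)=\sum_{k=0}^n(\bar\zeta-\bar\zeta_0)^kH_k(\zeta)$, where the $H_k$ are holomorphic in the disc $|\zeta-\zeta_0|<t$. If $|G|\le1$ in this disc, then $|H_k(\zeta_0)|\le Ct^{-k}$ and $|\nabla G(\zeta_0)|\le C/t$.
\end{lemma}

The next lemma shows that a loss of $e^r$ outside a half-space costs only a factor $\sqrt r$ in the derivatives, and only in one complex direction.

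\begin{lemma}\label{boundary}
Let $F\in\cP_n$, $r\ge2$, and $a=r^{-1/2}$. Assume that $W\le1$ for $\re z_1\ge0$ and that $W\le e^r$ on $\C^d$. Then
\begin{equation}\label{lip}
|W(z+w)-W(z)|\le C_1\big(|w_1|/a+|w'|\big)
\end{equation}
whenever $\re z_1\ge0$, $|w_1|\le a$, and $|w'|\le1$. Here $C_1=C_1(d,n)$.
\end{lemma}

\begin{proof}
We first show that $W\le C$ for $\re z_1\ge-2a$. Fix $z'$, write $x=\re\zeta$, and let $G(\zeta)=F(\zeta,z')e^{\pi\zeta^2/2-\pi|z'|^2/2}$. Then $|G(\zeta)|=W(\zeta,z')e^{\pi x^2}$. As $\bar\zeta=2x-\zeta$, we can write $G(\zeta)=\sum_{k\le n}x^kG_k(\zeta)$ with entire $G_k$. For fixed $X$ the function
\[
\Phi_X(\zeta)=\sum_{k\le n}X^kG_k(\zeta)
\]
is entire, and for real $X$ it coincides with $G$ on the line $\re\zeta=X$.

Let $\zeta_0\in\C$ and $x_0=\re\zeta_0$. Define entire functions $H_k$ by the polynomial identity $\sum_kY^kH_k(\zeta)=\Phi_{x_0+(\zeta-\zeta_0+Y)/2}(\zeta)$. Then $G(\zeta)=\sum_k(\bar\zeta-\bar\zeta_0)^kH_k(\zeta)$ and $\Phi_X(\zeta_0)=\sum_k2^k(X-x_0)^kH_k(\zeta_0)$. Lemma~\ref{cauchy} gives
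\begin{equation}\label{Phi}
|\Phi_X(\zeta_0)|\le C\Big(1+\frac{|X-x_0|}{t}\Big)^n\sup_{|\zeta-\zeta_0|<t}|G(\zeta)|,\qquad t>0 .
\end{equation}
Let $-2a\le X\le0$, and note that $2a\le\sqrt r$. With $t=a$, \eqref{Phi} shows that $|\Phi_X|\le C$ on the line $\re\zeta=a$. With $t=\sqrt r$, it shows that $|\Phi_X|\le Ce^{(1+4\pi)r}\le Ce^{14r}$ in the strip $-\sqrt r\le\re\zeta\le a$. Since $(a-X)/(a+\sqrt r)\le3/r$, the three lines theorem yields $|\Phi_X|\le Ce^{42}$ on the line $\re\zeta=X$. This proves the claim.

Now let $\re z_1\ge0$ and $F_z(w)=F(z+w)e^{-\pi w\cdot\bar z-\pi|z|^2/2}$. Then $F_z\in\cP_n$ and $|F_z(w)|=W(z+w)e^{\pi|w|^2/2}$, so $|F_z|\le C$ for $|w_1|<2a$, $|w'|<2$. Apply Lemma~\ref{cauchy} in each variable. On the set $|w_1|\le a$, $|w'|\le1$ the gradient of $F_z$ with respect to $w_1$ is bounded by $C/a$, and the gradient with respect to $w'$ is bounded by $C$. This implies \eqref{lip}.
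\end{proof}

\subsection{A sampling inequality}

By Lemma~\ref{boundary}, the function $W$ is nearly constant on boxes of volume comparable to $1/r$. These boxes are thin in one complex direction. If $d\geq2$ and $r$ is of order $D$, they are much thinner than the mesh of the lattice, so this direction has to be chosen with care.

\begin{lemma}\label{rotate}
Let $\kappa>0$ and $r\ge1$. If $r\le c_d\,\kappa^{2d}\delta(\Lambda)^{-2d}$, then there is a unitary matrix $U$ such that $U\Lambda$ meets every translate of the box
\[
\Pi=\{w\in\C^d:|w_1|\le\kappa r^{-1/2},\ |w'|\le\kappa\}.
\]
\end{lemma}

\begin{proof}
Write $\delta=\delta(\Lambda)$ and let $\Lambda^*$ be the dual lattice. By Banaszczyk's transference theorem \cite{Ba93}, a lattice in $\R^{2d}$ has covering radius at most $1$ if all non-zero vectors of its dual have length at least $d$. Apply this to the image of $U\Lambda$ under $w\mapsto(\sqrt r\,w_1,w')/\kappa$. With $b=d/\kappa$, it then suffices to find $U$ such that no non-zero $\zeta\in\Lambda^*$ satisfies
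\begin{equation}\label{bad}
|(U\zeta)_1|\le b\sqrt r\quad\text{and}\quad|(U\zeta)'|\le b .
\end{equation}
Only vectors with $|\zeta|\le R=2b\sqrt r$ have to be considered. For each of them the Haar measure of the set of $U$ with \eqref{bad} is at most $(b/|\zeta|)^{2d-2}$.

Every non-zero $\zeta\in\Lambda^*$ has length at least $1/(2\delta)$, because $\Lambda$ lies in a family of parallel hyperplanes with spacing $1/|\zeta|$. By a volume comparison, $\Lambda^*$ therefore has at most $(6\delta t)^{2d}$ non-zero vectors of length at most $t$, for every $t>0$. Summing over dyadic shells, we see that the measure of the excluded matrices is at most
\[
\sum_{k\ge0}\big(6\delta R2^{-k}\big)^{2d}\big(2^{k+1}b/R\big)^{2d-2}=C_d(\delta b)^{2d}\,r .
\]
This is less than $1$ if $c_d$ is small enough.
\end{proof}

\begin{prop}\label{sampling}
For $\eta>0$ there is $c=c(d,n,\eta)>0$ with the following property. If $r=c\,\delta(\Lambda)^{-2d}\ge2$, then there is an open half-space $H\subset\C^d$ with $0\in\partial H$ such that for all $F\in\cP_n$
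\begin{equation}\label{samp}
W(0)\le(1+\eta)\sup_{\lambda\in\Lambda\cap H}W(\lambda)+e^{-r}\sup_{z\in\C^d}W(z).
\end{equation}
\end{prop}

\begin{proof}
Choose $0<\kappa\le1/3$ with $4C_1\kappa\le\eta/(1+\eta)$, and let $c=c_d\kappa^{2d}$. After a unitary change of variables, $\Lambda$ meets every translate of $\Pi$. Let $H=\{\re z_1>0\}$ and $S=\sup_{\overline H}W$. If $S\le e^{-r}\sup W$, then \eqref{samp} is clear. Otherwise we may normalize $S=1$, and Lemma~\ref{boundary} applies.

Given $z\in\overline H$, choose $\lambda\in\Lambda\cap\big(z+(2\kappa a,0)+\Pi\big)$, where $a=r^{-1/2}$. Then $\lambda\in H$, and $W(\lambda)\ge W(z)-4C_1\kappa$ by \eqref{lip}. Taking the supremum over $z$, we obtain $\sup_{\Lambda\cap H}W\ge1/(1+\eta)$. Since $W(0)\le1$, the inequality follows.
\end{proof}

\section{Quantization of Gabor Expansions}

\subsection{Arbitrary windows}

\begin{proof}[Proof of Theorem~\ref{main}]
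We may assume that $g\neq0$. Let $\Delta=2/(m-1)$ be the step of $A_m$, and put $L=1+(1-\tau)/\Delta$. For $x\in[-\tau,\tau]$ the set $Z(x)=(A_m-x)/\Delta$ is an arithmetic progression with step $1$. Its first term is at most $-(L-1)$ and its last term is at least $L-1$. Hence $Z(x)$ is a digit set. With $\theta$ and $\omega$ from \eqref{par} we define
\[
\kappa=\frac{\omega\theta^2}{81},\qquad t=\frac{2D\|g\|_2^2}{(1+\kappa)^D-1},\qquad\rho=\Delta\sqrt{\omega t}.
\]

\emph{Prediction.} Proposition~\ref{szego} gives $\sigma(t)<\kappa$. So there are a finite set $\Omega\subset\{\mu\in\Lambda:\mu\succ0\}$ and coefficients $c_\mu$ with
\begin{equation}\label{filter}
\frac{\Delta^2}{\rho^2}\Big\|g-\sum_{\mu\in\Omega}c_\mu\pi(\mu)g\Big\|_2^2+\frac1\omega\sum_{\mu\in\Omega}|c_\mu|^2<\frac{\theta^2}{81}.
\end{equation}

\emph{Finite sections.} Let $R$ be a positive integer. For $\lambda\in\Lambda_R\cup(\Lambda_R+\Omega)$ put
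\[
v_\lambda=\Delta\big(\lng\pi(\lambda)g,\psi_j\rng\big)_{j\in J_R}\in\C^{J_R}=\R^{2|J_R|}.
\]
List the vectors $v_\lambda,iv_\lambda$ in increasing order of $\lambda$, and let $\mathcal I$ be the set of positions that belong to some $\lambda\in\Lambda_R$. Apply $\pi(\lambda)$ to the function in \eqref{filter} and use Bessel's inequality. A complex combination of the $v_{\lambda+\mu}$ is a real combination of the $v_{\lambda+\mu}$ and $iv_{\lambda+\mu}$ with coefficients of the same $\ell^2$-norm. Thus \eqref{pred} holds for $v_\lambda$ and for $iv_\lambda$ whenever $\lambda\in\Lambda_R$.

We use Theorem~\ref{balance} with the digit sets $Z(\re y_\lambda)$ for $v_\lambda$ and $Z(\im y_\lambda)$ for $iv_\lambda$. Combining the two digits at $\lambda$ into one complex number and multiplying by $\Delta$, we obtain a finitely supported sequence $e^R$ on $\Lambda$ such that $|e^R_\lambda|\le\sqrt2L\Delta$ for all $\lambda$, $y_\lambda+e^R_\lambda\in Q_m$ for $\lambda\in\Lambda_R$, and
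\begin{equation}\label{section}
\Big|\sum_\lambda e^R_\lambda\lng\pi(\lambda)g,\psi_j\rng\Big|\le\frac{\pi\rho}{\sqrt2},\qquad j\in J_R .
\end{equation}
Moreover, $e^R_\lambda$ depends only on the $y_\mu$ with $\mu\preceq\lambda$.

\emph{Passage to the limit.} Let $e_\lambda$ be the limit of $e^R_\lambda$ along a free ultrafilter on the positive integers, fixed independently of $y$. Then $q=y+e$ takes values in $Q_m$ and depends causally on $y$. The series $\sum_\lambda|\lng\pi(\lambda)g,\psi_j\rng|$ converges by Lemma~\ref{local}. Hence \eqref{section} holds for $e$ and all $j\in J$, and \eqref{wilson} gives $\|T_gy-T_gq\|_{M^\infty}\le C_d\,\rho$.

It remains to estimate $\rho$. Since $D\ge1$, we have $(1+\kappa)^D-1\ge\kappa(1+\kappa)^{D-1}$, and so
\[
\rho^2\le162\,\frac{\Delta^2}{\theta^2}\,D\|g\|_2^2\,(1+\kappa)^{-(D-1)}.
\]
Finally, $\Delta\le4/m$, $\theta\ge(1-\tau)/2$, and $\omega\ge(L-1)^2/4\ge(1-\tau)^2m^2/64$. Therefore $\kappa\ge c_\tau m^2$, and \eqref{upper} follows.
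\end{proof}

\begin{proof}[Proof of Corollary~\ref{sharp}]
(a) If $\cG(g,\Lambda)$ is a frame, then $D\ge1$ by the density theorem \cite{RS}, and the canonical dual window lies in $M^1$ by \cite{GLe}. The assertion follows from Theorem~\ref{main} and Proposition~\ref{lower}.

(b) The upper bound follows from \eqref{upper}, because $\log(1+c_\tau m^2)/\log m$ has a positive lower bound for $m\ge2$ and $D\to\infty$ as $\varepsilon\to0$. For the lower bound we use Janssen's representation \cite{Ja} of the frame operator,
\[
S=D\sum_{\mu\in\Lambda^\circ}\lng g,\pi(\mu)g\rng\,\pi(\mu),
\]
where $\Lambda^\circ=\varepsilon^{-1}\Lambda_0^\circ$ is the adjoint lattice. By \eqref{amalgam}, $\sum_{\mu\ne0}|\lng g,\pi(\mu)g\rng|\le\|g\|_2^2/2$ for small $\varepsilon$. Then $S$ is invertible on $L^2$ and on $M^1$, and $\gamma=S^{-1}g$ satisfies $\|\gamma\|_{M^1}\le2\|g\|_{M^1}/(D\|g\|_2^2)$. For large $D$ the factor in front of $m^{-D}$ in Proposition~\ref{lower} is thus at least $1$.
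\end{proof}

\noindent{\em Remark.} For a fixed alphabet we have found the order of $\log E$, but not its leading constant. For $m=2$ and small $\varepsilon$, the quotient $-D^{-1}\log E$ lies between a positive constant depending on $\tau$ and $\log2$. We do not know its asymptotic value, and we have not tried to optimize $c_\tau$.

\subsection{Hermite windows}

Let $g(t)=P(t)e^{-\pi|t|^2}$ with a polynomial $P$ of degree $n$. We identify $(x,\xi)\in\R^{2d}$ with $z=x-i\xi\in\C^d$. Expanding $\overline{P(t-x)}=\sum_{|\alpha|\le n}x^\alpha P_\alpha(t)$, we find for $f\in M^\infty$ that
\[
\lng f,\pi(x,\xi)g\rng=e^{-\pi|x|^2}\sum_{|\alpha|\le n}x^\alpha\int f(t)P_\alpha(t)e^{-\pi|t|^2+2\pi t\cdot z}\,dt ,
\]
with the integrals understood in the sense of distributions. They are entire functions of $z$. Since $x=(z+\bar z)/2$ and $e^{-\pi|x|^2}=|e^{-\pi z\cdot z/2}|\,e^{-\pi|z|^2/2}$, it follows that
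\begin{equation}\label{stft}
|\lng f,\pi(x,\xi)g\rng|=|F(z)|\,e^{-\pi|z|^2/2}\qquad\text{for some }F\in\cP_n .
\end{equation}
For $d=1$ this is the Fock space description of the short-time Fourier transform with Hermite windows in \cite[Prop.~3.2]{GLy}. It allows us to read Proposition~\ref{sampling} as the dual form of an approximation property of $g$.

\begin{lemma}\label{l1filter}
Let $\eta$, $r$, and $H$ be as in Proposition~\ref{sampling}. There is a finitely supported $h$ on $\Lambda\cap H$ such that
\[
\sum_\mu|h_\mu|\le1+\eta\qquad\text{and}\qquad\Big\|g-\sum_\mu h_\mu\pi(\mu)g\Big\|_{M^1}\le2e^{-r}\|g\|_{M^1}.
\]
\end{lemma}

\begin{proof}
The finite sums $\sum_{\mu\in\Lambda\cap H}h_\mu\pi(\mu)g$ with $\sum|h_\mu|\le1+\eta$ form an absolutely convex subset of $M^1$. By the Hahn--Banach theorem, the distance from $g$ to this set equals
\[
\sup_f\Big(|\lng f,g\rng|-(1+\eta)\sup_{\mu\in\Lambda\cap H}|\lng f,\pi(\mu)g\rng|\Big),
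\]
where $f$ runs through the unit ball of $(M^1)^*$. For such $f$ the function in \eqref{stft} is bounded by $\|g\|_{M^1}$. So \eqref{samp} shows that the distance is at most $e^{-r}\|g\|_{M^1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hermite}]
Put $\epsilon=1-\tau$, $U=5/\epsilon$, and $\eta=\epsilon^2/10$. Let $c$ be the constant of Proposition~\ref{sampling}, choose $\delta_0\le1$ with $c\,\delta_0^{-2d}\ge2$, and take $h$ from Lemma~\ref{l1filter}.

\emph{Stability.} We adapt the $\ell^1$-criterion for greedy quantizers \cite{Gu,DGK} to complex feedback. Suppose that $|u_{\lambda-\mu}|\le U$ for all $\mu$ in the support of $h$. Then $\zeta=w_\lambda-y_\lambda$ satisfies $|\zeta|\le(1+\eta)U=U+\epsilon/2$. We have
\[
|\re u_\lambda|=\big||\re w_\lambda|-1\big|\le\max(1,|\re\zeta|-\epsilon),
\]
and likewise for the imaginary part. Hence
\[
|u_\lambda|^2\le2+(|\re\zeta|-\epsilon)^2+(|\im\zeta|-\epsilon)^2\le3+(|\zeta|-\epsilon)^2\le3+(U-\epsilon/2)^2\le U^2 .
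\]
Write $H=\{l>0\}$ with a real linear form $l$. It has a positive lower bound on the support of $h$. If we set $u_\lambda=0$ for $l(\lambda)<-k$, then \eqref{sd} can be solved successively for all remaining $\lambda$, and $\|u\|_\infty\le U$. A pointwise limit along a subsequence $k\to\infty$ solves \eqref{sd} on all of $\Lambda$.

\emph{The error.} Let $(u,q)$ be any solution with $\|u\|_\infty\le U$, and put $g_h=g-\sum_\mu h_\mu\pi(\mu)g$. Since $\pi(\nu)\pi(\mu)=e^{-2\pi i\nu_1\cdot\mu_2}\pi(\nu+\mu)$, the recursion \eqref{sd} gives
\[
T_gy-T_gq=\sum_{\nu\in\Lambda}u_\nu\,\pi(\nu)g_h .
\]
The Voronoi cells of $\Lambda$ have volume $1/D$ and radius at most $1$, so a unit cube contains at most $3^{2d}D$ lattice points. By \eqref{amalgam} and Lemma~\ref{l1filter},
\[
\|T_gy-T_gq\|_{M^\infty}\le C_d\,U D\,\|g_h\|_{M^1}\le2C_d\,UD\,\|g\|_{M^1}\exp\big(-c\,\delta(\Lambda)^{-2d}\big).\qedhere
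\]
\end{proof}

\section{Appendix}

Here we supply the two estimates that were used without proof.

\begin{proof}[Proof of Lemma~\ref{local}]
Let $V(z)=|\lng g,\pi(z)\psi\rng|$. By property (a) of the Wilson basis,
\[
|\lng\pi(\lambda)g,\psi_j\rng|\le\sum_{z\in\Gamma_j}V(z-\lambda).
\]
In both sums of the lemma only differences with $|z-\lambda|_\infty>r$ occur. As the $\Gamma_j$ are disjoint, the first sum is at most the sum of $V$ over the points outside $[-r,r]^{2d}$ of a translate of $\frac12\Z^d\times\Z^d$. The second is bounded by at most $2^d$ such sums over translates of $\Lambda$. A lattice has a bounded number of points in each unit cube. So \eqref{amalgam} implies that these sums tend to $0$ as $r\to\infty$, uniformly over all translates.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cauchy}]
We may assume that $\zeta_0=0$ and $t=1$. Write $H_k(\zeta)=\sum_la_{k,l}\zeta^l$, with $a_{k,l}=0$ for $l<0$. The $j$-th Fourier coefficient of $G$ on the circle $|\zeta|=s$ is $s^j\sum_{k=0}^na_{k,j+k}s^{2k}$, and its modulus is at most $1$. For $-n\le j\le1$ the polynomial $\sum_ka_{k,j+k}s^{2k}$ is therefore bounded by $2$ on $[1/2,1)$, and so its coefficients are bounded by a constant depending only on $n$. Among these coefficients are $H_k(0)=a_{k,0}$, $\partial G(0)=a_{0,1}$, and $\bar\partial G(0)=a_{1,0}$.
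\end{proof}

\end{document}
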